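\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[A converse to the Gidas--Ni--Nirenberg theorem]{A converse to the Gidas--Ni--Nirenberg theorem\\ for local, nonlocal and mixed operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive solutions of
$$\LL u+\lambda u=u^p\quad\text{in }\R^n,$$
where $n\ge2$, the exponent $p$ is subcritical and $\LL$ is any symmetric L\'evy operator of order $2\sigma\in(0,2]$.

We prove that all positive solutions are radial, for all $\lambda>0$, if and only if the local part of $\LL$ is a multiple of the Laplacian and the jump measure has a radially nonincreasing density. Thus the theorem of Gidas, Ni and Nirenberg holds exactly for the operators to which the method of moving planes applies.

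We also show that, after an arbitrarily small radial perturbation of the kernel of $(-\Delta)^s$ or of $-\Delta+(-\Delta)^s$, a single equation has positive solutions whose peaks reproduce any finite configuration in general position. Infinitely many of them have no symmetry at all. The proofs use neither uniqueness nor nondegeneracy of ground states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the diffusion operators for which the positive solutions of the Schr\"odinger equation
\begin{equation}\label{main}
\LL u+\lambda u=u^p\quad\text{in }\R^n,\qquad\lambda>0,
\end{equation}
must be radially symmetric. We let $\LL$ be a symmetric L\'evy operator, that is,
$$
\LL u(x)=-\operatorname{tr}\big(AD^2u(x)\big)+\frac12\int_{\R^n\setminus\{0\}}\big(2u(x)-u(x+z)-u(x-z)\big)\,d\nu(z),
$$
where $A$ is a nonnegative symmetric matrix and $\nu$ is an even nonnegative measure with $\int\min\{1,|z|^2\}\,d\nu<+\infty$. The symbol of $\LL$ is
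$$\psi(\xi)=A\xi\cdot\xi+\int\big(1-\cos(\xi\cdot z)\big)\,d\nu(z).$$
Our only assumption on $\LL$ is that it has an order: for some $\sigma\in(0,1]$ and $C>0$,
\begin{equation}\label{order}
C^{-1}|\xi|^{2\sigma}\le\psi(\xi)\le C|\xi|^{2\sigma}\qquad\text{for $|\xi|$ large.}
\end{equation}
This covers all mixed operators with $A$ positive definite, whatever $\nu$ is. It also covers all nondegenerate symmetric stable operators and, for $\sigma<1$, all even measurable kernels comparable to $|z|^{-n-2\sigma}$ near the origin. Throughout the paper,
\begin{equation}\label{sub}
n\ge2,\qquad p>1\qquad\text{and}\qquad(n-2\sigma)p<n+2\sigma.
\end{equation}
A positive solution is a positive weak solution in $H^\sigma(\R^n)$. Such a function is continuous and vanishes at infinity (see Lemma~\ref{bounded}).

For the Laplacian, radial symmetry is the theorem of Gidas, Ni and Nirenberg~\cite{GNN}. It was proved for $(-\Delta)^s$ by Felmer, Quaas and Tan~\cite{FQT}, and for $-\Delta+(-\Delta)^s$ by Dipierro, Su, Valdinoci and Zhang~\cite{DSVZ}, whose paper is our starting point. More general kernels were treated by Felmer and Wang~\cite{FW}, Jarohs and Weth~\cite{JW} and Jarohs~\cite{J}. Symmetry is in turn the first step of the uniqueness theory, see~\cite{K,FLS} and, for the mixed operator, \cite{SZZ,G,SZZ2}.

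These symmetry proofs move planes, and so they need the kernel to be nonincreasing in $|z|$. The statement, however, is natural for any rotation invariant operator with a maximum principle. One may therefore ask whether monotonicity belongs to the theorem or only to its proof. We show that it belongs to the theorem. More precisely:
\begin{itemize}
\item We give a variational construction of multi-peak solutions which needs no information on the ground states and no regularity of $\nu$ (Theorem~\ref{glue}).
\item We deduce a necessary and sufficient condition for radial symmetry (Theorem~\ref{thA}).
\item We show that symmetry can be lost completely, at every frequency $\lambda$, for kernels arbitrarily close to the fractional one (Theorem~\ref{thB}).
\end{itemize}

\begin{Theorem}[Characterization of radial symmetry]\label{thA}
Assume \eqref{order} and \eqref{sub}. The following are equivalent:
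\begin{itemize}
\item[(i)] For every $\lambda>0$, every positive solution of \eqref{main} is radial about some point.
\item[(ii)] The same holds for an unbounded set of values of $\lambda$.
\item[(iii)] $A=aI$ for some $a\ge0$, and $d\nu=b(|z|)\,dz$ for some nonincreasing function $b\ge0$.
\end{itemize}
\end{Theorem}

The implication (iii)$\Rightarrow$(i) is essentially known, and we include its short proof for completeness. The new part is the converse: if (iii) fails in any way, then \eqref{main} has a nonradial positive solution for every large $\lambda$. When $\LL$ is rotation invariant, the solutions that we find have two peaks (Theorem~\ref{two}).

Theorem~\ref{thA} applies in particular to superpositions of fractional Laplacians with coefficients of both signs, as considered in~\cite{DPSV}, provided that the total kernel is nonnegative. For instance, take $A=I$, $0<\delta<\min\{s,1-s\}$ and
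$$b(r)=r^{-n-2s-2\delta}-\gamma\,r^{-n-2s}+r^{-n-2s+2\delta}.$$
This kernel is nonnegative when $\gamma\le2$. In that range, (i) holds if and only if
$$\gamma\le2\sqrt{1-\frac{4\delta^2}{(n+2s)^2}}.$$
So symmetry is lost strictly before the maximum principle is.

The second result concerns a fixed frequency.

\begin{Theorem}[Positive solutions with prescribed peaks]\label{thB}
Assume \eqref{order} and \eqref{sub}, and let $\lambda>0$. Suppose that $\LL$ is rotation invariant and that, outside some ball, $\nu$ has a density of the form
\begin{equation}\label{tail}
c\;\frac{1+\alpha\cos\sqrt{|z|}+o(1)}{|z|^{n+2s}}\qquad\text{as }|z|\to+\infty,
\end{equation}
with $c>0$ and $s,\alpha\in(0,1)$. Let $\zeta_1,\dots,\zeta_k$, with $k\ge2$, be distinct points which either are affinely independent or do not lie in a hyperplane.

Then there exist positive solutions $u_j$ and $Q_1,\dots,Q_k$ of \eqref{main}, numbers $L_j\to+\infty$ and points $y_{i,j}$ such that, as $j\to+\infty$,
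$$\frac{y_{i,j}}{L_j}\to\zeta_i\qquad\text{and}\qquad\Big\|u_j-\sum_{i=1}^kQ_i(\cdot-y_{i,j})\Big\|_{L^\infty(\R^n)}\to0.$$
If the identity is the only isometry preserving $\{\zeta_1,\dots,\zeta_k\}$, then for large $j$ it is also the only isometry preserving $u_j$.
\end{Theorem}

Here $\alpha$ may be arbitrarily small, and the kernel may agree with that of $(-\Delta)^s$ on an arbitrarily large ball. Hence the symmetry theorems of~\cite{FQT,DSVZ} are not stable under small radial perturbations of the kernel.

We make no claim about uniqueness when (iii) holds. Nor do we decide, for a general kernel violating (iii), whether symmetry survives at some small frequencies.

The mechanism behind both theorems is that two distant peaks interact through a pair potential proportional to $-\nu$. For the fractional Laplacian this goes back to D\'avila, del Pino and Wei~\cite{DPW}. If $\nu$ is not monotone, the potential has a well that can trap the peaks. The usual Lyapunov--Schmidt reduction needs a nondegenerate ground state, which is not available for general symbols. Moreover, $\nu$ may be singular, and the depth of the well tends to zero.

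We work instead with the dual functional, in the spirit of Clarke and Ekeland~\cite{CE}. We confine the peaks by a constraint that is eventually inactive, as in Turkington~\cite{T} and del Pino and Felmer~\cite{dPF}, and impose one Nehari condition for each peak, as in Cerami, Passaseo and Solimini~\cite{CPS}. For other gluing methods without nondegeneracy, see~\cite{CR,BJ}. The main point here is an exact decomposition of the constrained minimizer into positive pieces, each of which carries its own tail. Translating the pieces does not change their individual energies. Hence the unknown profiles drop out of the comparison and only the interaction is left.

Section~\ref{sec2} contains this construction, and Theorems~\ref{thA} and~\ref{thB} are proved in Section~\ref{sec3}. The facts that we need on the heat and Bessel kernels are proved in Appendices~\ref{appA} and~\ref{appB}.

\section{Existence of multi-peak solutions}\label{sec2}

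\subsection{Functional framework}

We set $q:=p+1$ and $m:=q/p\in(1,2)$. We write $\|\cdot\|_a$ for the norm of $L^a(\R^n)$, $\langle f,g\rangle:=\int fg$, and $C_0$ for the space of continuous functions vanishing at infinity.

In this section $K_j$ is a sequence of positive, even probability densities such that
\begin{equation}\label{Kj}
\widehat K_j\ge0\qquad\text{and}\qquad K_j\to K\ \text{ in }L^1\cap L^d,\ \text{ for some }d\in(q/2,+\infty).
\end{equation}
By Young's inequality, $|\langle f,K_j*g\rangle|\le\|K_j\|_{q/2}\|f\|_m\|g\|_m$, and this bilinear form is positive semidefinite. We also define
$$H_j:=\sum_{N\ge0}2^{-N}K_j^{*(N+1)}\ge K_j.$$
The sequence $H_j$ converges in $L^1$, so it is tight.

We are given $k\ge1$, radii $R_j\to+\infty$, and bounded open sets $\Lambda_{1,j},\dots,\Lambda_{k,j}$ whose mutual distances tend to infinity. A configuration $(z_1,\dots,z_k)$ is called \emph{interior} (at step $j$) if $B_{R_j}(z_i)\subset\Lambda_{i,j}$ for all $i$. We assume that interior configurations exist for every $j$.

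\begin{Theorem}\label{glue}
Along a subsequence, there exist nonnegative $\rho_j\in L^m$, points $y_{i,j}\in\Lambda_{i,j}$ and nonnegative $Q_i\in L^q\cap C_0$, with $Q_i=K*Q_i^p$ and $\|Q_i\|_\infty\ge1$, such that the following holds for $u_j:=K_j*\rho_j$.
\begin{itemize}
\item[(a)] $u_j-\sum_iQ_i(\cdot-y_{i,j})\to0$ uniformly and, for some $C,R>0$,
$$\rho_j\le C\sum_i\big(\chi_{B_R}+H_j*\chi_{B_R}\big)(\cdot-y_{i,j}).$$
\item[(b)] There is $M\ge1$ with the following property. For each $\theta\in(0,1/4]$ and all large $j$ there are functions $c_{i,j}$, supported in a ball independent of $j$, with
$$0\le c_{i,j}\le M\qquad\text{and}\qquad M_{i,j}:=\int c_{i,j}\in[M^{-1},M],$$
such that every sequence of interior configurations $(z_{i,j})$ satisfies, for large $j$,
\begin{equation}\label{compare}
\sum_{i<l}\II^-_{il}(z_{i,j}-z_{l,j})\le\sum_{i<l}\II^+_{il}(y_{i,j}-y_{l,j}),
\end{equation}
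where
$$\II^\pm_{il}(w):=\iint c_{i,j}(x)\,c_{l,j}(x')\,\big(K_j\pm9k\theta H_j\big)(w+x-x')\,dx\,dx'.$$
\item[(c)] Suppose that for infinitely many $j$ there is an isometry $g_j$, whose linear part preserves $K_j$, such that $(g_jy_{1,j},\dots,g_jy_{k,j})$ is interior. Then $\rho_j=u_j^p$, and so $u_j=K_j*u_j^p$, for all large such $j$.
\end{itemize}
\end{Theorem}

We begin with two standard facts. The second one is a case of Lions' concentration-compactness principle~\cite{L}.

\begin{Lemma}\label{bounded}
If $0\le u\le K_j*u^p$ and $\|u\|_q\le C$, then $\|u\|_\infty$ is bounded independently of $j$, and $K_j*u^p\in C_0$. The same holds with $K$ in place of $K_j$.
\end{Lemma}

\begin{proof}
If $u\in L^a$ with $q\le a<+\infty$, Young's inequality bounds $u$ in $L^{\tilde a}$, where $\frac1{\tilde a}=\max\{0,\frac pa+\frac1d-1\}$. Since
$$\frac pa+\frac1d-1\le\frac1a-\Big(\frac2q-\frac1d\Big),$$
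we reach $L^\infty$ in finitely many steps. Then $K_j*u^p$ is a convolution of functions in $L^a$ and $L^{a/(a-1)}$, with $a>1$ close to $1$, so it belongs to $C_0$.
\end{proof}

Let
$$S:=\sup_{\|f\|_m=1}\langle f,K*f\rangle\qquad\text{and}\qquad c_*:=\max_{t\ge0}\Big(\frac{t^m}m-\frac{St^2}2\Big).$$
We call $P\ge0$ a \emph{ground state} if $P=(K*P)^p$ and $\|P\|_m=S^{-1/(2-m)}$.

\begin{Lemma}\label{cc}
Let $f_j\ge0$, $\|f_j\|_m=1$ and $\langle f_j,K*f_j\rangle\to S$. Up to translations and a subsequence, $S^{-1/(2-m)}f_j$ converges in $L^m$ to a ground state.
\end{Lemma}

\begin{proof}
Write $K=K'+K''$, with $K'$ bounded and supported in a ball $B_D$, and $\|K''\|_{q/2}\le S/2$. Since
$$\frac S2-o(1)\le\|K'*f_j\|_q\le\|K'*f_j\|_m^{m/q}\,\|K'*f_j\|_\infty^{1-m/q},$$
after a translation $\int_{B_D}f_j$ stays away from zero. So we may assume that $f_j\rightharpoonup f\ne0$ in $L^m$, and then $K*f_j\to K*f$ in $L^q_{\rm loc}$.

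By the Cauchy--Schwarz inequality, $\|K*g\|_q\le S\|g\|_m$ for all $g$. Hence $\|K*f_j\|_q\to S$, and the unit vectors $g_j:=(K*f_j)^p/\|K*f_j\|_q^p$ of $L^m$ satisfy $\langle f_j+g_j,K*f_j\rangle\to2S$. By uniform convexity, $f_j-g_j\to0$ in $L^m$. Therefore $K*f=Sf^{1/p}$ and
$$S\|f\|_m^m=\langle f,K*f\rangle\le S\|f\|_m^2.$$
As $m<2$, this gives $\|f\|_m=1$, so the convergence is strong.
\end{proof}

\subsection{An auxiliary problem}

We drop the index $j$ from sets, points and functions when no confusion can arise. Put $\Lambda:=\bigcup_i\Lambda_i$ and
$$\eta_j:=\Big(\frac1j+\int_{|x|>R_j/2}H_j\Big)^{1/2}\to0.$$
For $\rho\in L^m$ let $\rho_i:=\rho\chi_{\Lambda_i}$ and $\rho_0:=\rho\chi_{\R^n\setminus\Lambda}$. For $t\in[0,+\infty)^k$ let $T_t\rho:=\rho_0+\sum_it_i\rho_i$. We define
\begin{align*}
\Ad_j&:=\big\{\rho\in L^m:\ \rho\ge0,\ \ \rho_0\le\eta_j,\ \ \rho_i\ne0\text{ for }i=1,\dots,k\big\},\\
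\Phi_j(\rho)&:=\frac1m\|\rho\|_m^m-\frac12\langle\rho,K_j*\rho\rangle,\qquad\qquad\Psi_j(\rho):=\max_{t\in[0,+\infty)^k}\Phi_j(T_t\rho).
\end{align*}
Given $\rho\in\Ad_j$, set $e_i:=\rho_i/\|\rho_i\|_m$, $a_{il}:=\langle e_i,K_j*e_l\rangle$ and $\beta_i:=\langle\rho_0,K_j*e_i\rangle$. Then $\Psi_j(\rho)$ is the maximum over $[0,+\infty)^k$ of
\begin{equation}\label{F}
F(\tau):=\Phi_j(\rho_0)+\sum_i\Big(\frac{\tau_i^m}m-\frac{a_{ii}\tau_i^2}2\Big)-\sum_i\beta_i\tau_i-\sum_{i<l}a_{il}\tau_i\tau_l.
\end{equation}
Testing with $\sum_iP(\cdot-z_i)\chi_{\Lambda_i}$, where $P$ is a ground state and $(z_i)$ is interior, we get
\begin{equation}\label{upper}
\inf_{\Ad_j}\Psi_j\le kc_*+o(1).
\end{equation}

\begin{Lemma}\label{fiber}
There is $\delta>0$ such that the following holds for large $j$, uniformly for $\rho\in\Ad_j$ with $\Psi_j(\rho)\le kc_*+1$. We have
$$\delta\le a_{ii}\le S+o(1),\qquad\beta_i=o(1)\qquad\text{and}\qquad a_{il}=o(1)\ \text{ for }i\ne l.$$
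The function $F$ has a unique maximum point. It lies at distance $o(1)$ from $\tau^*:=(a_{ii}^{-1/(2-m)})_i$, and it is the only critical point of $F$ in $B_\delta(\tau^*)$.
\end{Lemma}

\begin{proof}
We have $\langle\rho_0,K_j*\rho_0\rangle\le\|\rho_0\|_2^2\le\eta_j^{2-m}\|\rho_0\|_m^m$. Hence, for large $j$,
\begin{equation}\label{rho0}
\tfrac14\|\rho_0\|_m^m\le\Phi_j(\rho_0)=F(0)\le kc_*+1.
\end{equation}
So $\langle\rho_0,K_j*\rho_0\rangle=o(1)$, and $\beta_i=o(1)$ by the Cauchy--Schwarz inequality. Young's inequality and \eqref{Kj} give $a_{ii}\le S+o(1)$. They also give $a_{il}=o(1)$ for $i\ne l$, since the sets $\Lambda_i$ move apart. Evaluating $F$ at a fixed large multiple of the $i$th coordinate vector gives the lower bound on $a_{ii}$.

The first sum in \eqref{F} tends to $-\infty$ at infinity and has the unique maximum point $\tau^*$, where its Hessian is negative definite. The last two sums contribute a nonpositive term that tends to zero in $C^2_{\rm loc}$. Therefore all maximum points of $F$ approach $\tau^*$, and $F$ is strictly concave in a fixed ball about $\tau^*$.
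\end{proof}

\begin{Lemma}\label{EL}
For large $j$, the infimum of $\Psi_j$ on $\Ad_j$ is attained at some $\rho$ with $\Psi_j(\rho)=\Phi_j(\rho)$. Any such minimizer satisfies, with $u:=K_j*\rho$,
\begin{equation}\label{ELeq}
\rho=u^p\ \text{ in }\Lambda\qquad\text{and}\qquad\rho=\min\{u^p,\eta_j\}\ \text{ in }\R^n\setminus\Lambda.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\Psi_j\circ T_t=\Psi_j$ when all $t_i>0$, we may take a minimizing sequence with $\|\rho_i\|_m=1$. By \eqref{rho0}, a subsequence converges weakly in $L^m$. Convolution with $K_j$ is compact from $L^m(\Lambda)$ to $L^q(\R^n)$, so $a_{il}$ and $\beta_i$ pass to the limit. Since $a_{ii}\ge\delta$, the limit belongs to $\Ad_j$. Moreover
$$\Phi_j(\rho_0)=\int\Big(\frac{\rho_0^m}m-\frac{\rho_0^2}2\Big)+\frac12\Big(\|\rho_0\|_2^2-\langle\rho_0,K_j*\rho_0\rangle\Big)$$
is convex on $\{0\le\rho_0\le\eta_j\}$ when $\eta_j$ is small. So each $\Phi_j\circ T_t$ is weakly lower semicontinuous, and the limit is a minimizer. Applying a suitable $T_t$, we obtain $\Psi_j(\rho)=\Phi_j(\rho)$.

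Now let $\tilde\rho$ be the function defined by the right-hand sides in \eqref{ELeq}, and let $\rho^h:=(1-h)\rho+h\tilde\rho\in\Ad_j$ for $h\in(0,1)$. Choose $t_h$ with $\Psi_j(\rho^h)=\Phi_j(T_{t_h}\rho^h)$. By the uniqueness in Lemma~\ref{fiber}, $t_h\to\one:=(1,\dots,1)$ as $h\to0$. Also,
$$\Phi_j(T_{t_h}\rho)\le\Psi_j(\rho)\le\Phi_j(T_{t_h}\rho^h).$$
Since $\Phi_j\in C^1(L^m)$, dividing the difference by $h$ and letting $h\to0$ gives
$$\int(\rho^{1/p}-u)(\tilde\rho-\rho)\ge0.$$
The integrand is negative wherever $\tilde\rho\ne\rho$, so $\tilde\rho=\rho$.
\end{proof}

The next lemma will allow us to adjust the amplitudes of a competitor.

\begin{Lemma}\label{miranda}
Let $P_i$ be ground states, $O_j$ orthogonal matrices and $(z_{i,j})$ interior configurations. Let $t\mapsto\omega_j^t\in\Ad_j$ be continuous from $[1/2,2]^k$ to $L^m$, and suppose that
$$\omega_j^t-\sum_it_iP_i\big(O_j(\cdot-z_{i,j})\big)\to0\quad\text{in $L^m$, uniformly in $t$.}$$
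Then, for large $j$, there are $t^j\to\one$ such that $\Psi_j(\omega_j^{t^j})=\Phi_j(\omega_j^{t^j})$.
\end{Lemma}

\begin{proof}
The continuous functions
$$G_i(t):=\int_{\Lambda_i}\big((\omega_j^t)^{1/p}-K_j*\omega_j^t\big)\,\omega_j^t$$
converge uniformly to $(t_i^m-t_i^2)\|P_i\|_m^m$. This limit is positive for $t_i<1$ and negative for $t_i>1$. By the Poincar\'e--Miranda theorem the $G_i$ have a common zero $t^j$, and $t^j\to\one$.

Let $\omega:=\omega_j^{t^j}$, and let $F$ be the associated function \eqref{F}. Then $(\|\omega_i\|_m)_i$ is a critical point of $F$. Furthermore, $\omega_0\to0$ in $L^m$, $a_{ii}\to S$ and $\|\omega_i\|_m\to S^{-1/(2-m)}$. Thus $\Psi_j(\omega)\le kc_*+o(1)$, and by Lemma~\ref{fiber} this critical point is the maximum point.
\end{proof}

\subsection{Proof of Theorem~\ref{glue}}

Let $\rho=\rho_j$ be given by Lemma~\ref{EL}, and let $u=K_j*\rho$.
\smallskip

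\emph{Step 1: the profiles.} By \eqref{upper}, \eqref{rho0} and Lemma~\ref{fiber},
$$kc_*+o(1)\ge F(\tau^*)\ge\frac14\|\rho_0\|_m^m+\sum_i\max_{t\ge0}\Big(\frac{t^m}m-\frac{a_{ii}t^2}2\Big)-o(1).$$
Hence $\rho_0\to0$ in $L^m$, $a_{ii}\to S$ and $\|\rho_i\|_m\to S^{-1/(2-m)}$. By Lemma~\ref{cc}, along a subsequence there are points $y_i$ and ground states $P_i$ with
\begin{equation}\label{profiles}
\rho_i-P_i(\cdot-y_i)\to0\quad\text{in }L^m.
\end{equation}
The distance from $y_i$ to $\Lambda_i$ is bounded, so after bounded shifts and a further subsequence we may assume that $y_i\in\Lambda_i$.

Let $Q_i:=K*P_i$. By Lemma~\ref{bounded}, $Q_i\in C_0$, and $\|Q_i\|_\infty\le\|Q_i\|_\infty^p$ gives $\|Q_i\|_\infty\ge1$. Since $\rho\le u^p$, the same lemma bounds $u$ and $\rho$ uniformly. Therefore $\rho-\sum_iP_i(\cdot-y_i)\to0$ in $L^a$ for all $a\in[m,+\infty)$. Together with \eqref{Kj}, this gives the uniform convergence in (a).
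\smallskip

\emph{Step 2: the decomposition.} Fix $\theta\in(0,1/4]$. By Step 1 there is $R=R(\theta)$ such that $u^{p-1}\le\theta$ outside the balls $B_R(y_i)$, for large $j$. Define
$$E_i:=B_R(y_i)\cap\{u^{p-1}>\theta\},\qquad\gamma_i:=\rho\chi_{E_i}\qquad\text{and}\qquad c_i:=\gamma_i(\cdot+y_i).$$
Then $\rho=\sum_i\gamma_i+Vu$ with $0\le V\le\theta$. By the contraction principle, the equation
$$v_i=K_j*(\gamma_i+Vv_i)$$
has a unique bounded solution, which is nonnegative. By uniqueness, $u=\sum_iv_i$. Setting $f_i:=\gamma_i+Vv_i$, we obtain
\begin{equation}\label{dec}
\rho=\sum_if_i,\qquad v_i=K_j*f_i\qquad\text{and}\qquad\gamma_i\le f_i\le\sum_{N\ge0}\theta^NK_j^{*N}*\gamma_i.
\end{equation}
In particular $v_i\le H_j*\gamma_i$. Taking $\theta=1/4$, this completes the proof of (a) and bounds $\|\rho\|_1$.

For every $\theta$ and large $j$, the set $E_i-y_i$ contains the nonempty open set $\{Q_i^{p-1}>1/2\}$. So the bounds on $c_i$ in (b) hold with $M$ independent of $\theta$.

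By the definition of $\eta_j$, for large $j$ we have
\begin{equation}\label{small}
f_i\le v_i\le C\eta_j^2<\frac{\eta_j}{2k}\qquad\text{outside }B_{R_j}(y_i).
\end{equation}
By the tightness of $H_j$, for $l\ne i$ the functions $v_l$ and $f_l$ tend to zero uniformly on any ball of fixed radius about $y_i$. Also, $f_i$ is bounded and its $L^1$ norm outside $B_D(y_i)$ tends to zero as $D\to+\infty$, uniformly in $j$. It follows that $f_i-P_i(\cdot-y_i)\to0$ in $L^m$. By \eqref{profiles}, the part of $f_i$ outside $\Lambda_i$ then tends to zero in $L^m$, whence
\begin{equation}\label{fi}
T_tf_i-t_iP_i(\cdot-y_i)\to0\quad\text{in $L^m$, uniformly for }t\in[1/2,2]^k.
\end{equation}

\emph{Step 3: moving the pieces.} Let $(z_i)$ be interior. A tilde over a function with index $i$ denotes its translate by $z_i-y_i$, so that $\tilde\gamma_i=c_i(\cdot-z_i)$. Set
$$h_i:=\widetilde{T_tf_i}\qquad\text{and}\qquad\omega^t:=\max_ih_i.$$
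By \eqref{small} and \eqref{fi}, $\omega^t\in\Ad_j$ and Lemma~\ref{miranda} applies. For $t=t^j$ we get
\begin{equation}\label{key}
\Phi_j(T_t\rho)\le\Psi_j(\rho)\le\Psi_j(\omega^t)=\Phi_j(\omega^t).
\end{equation}
Since the function $x\mapsto x^m$ is superadditive on $[0,+\infty)$,
$$\Phi_j(T_t\rho)\ge\sum_i\Phi_j(T_tf_i)-\sum_{i<l}\langle T_tf_i,K_j*T_tf_l\rangle.$$
On the other side, let $h:=\sum_ih_i$ and $e:=h-\omega^t\ge0$. As $(\omega^t)^m\le\sum_ih_i^m$,
$$\Phi_j(\omega^t)\le\sum_i\Phi_j(h_i)-\sum_{i<l}\langle h_i,K_j*h_l\rangle+\langle e,K_j*h\rangle.$$
By translation invariance, $\Phi_j(h_i)=\Phi_j(T_tf_i)$. So \eqref{key} becomes
\begin{equation}\label{key2}
\sum_{i<l}\langle h_i,K_j*h_l\rangle-\langle e,K_j*h\rangle\le\sum_{i<l}\langle T_tf_i,K_j*T_tf_l\rangle.
\end{equation}

We estimate the overlap term pointwise. Given $x$, let $i$ be an index for which $\tilde v_i(x)$ is largest. On the set $E_l+z_l-y_l$ we have $\tilde v_l\ge\theta^{1/(p-1)}-o(1)$, while the other functions $\tilde v_{l'}$ are $o(1)$. So, for large $j$, the point $x$ lies in none of these sets with $l\ne i$. Consequently, at $x$,
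$$e\le\sum_{l\ne i}h_l\le2\theta\sum_{l\ne i}\tilde v_l\qquad\text{and}\qquad K_j*h\le2k\,\tilde v_i.$$
Using \eqref{dec} and the inequality $(N+1)\theta^N\le2^{-N}$, we find
\begin{align*}
\langle e,K_j*h\rangle&\le4k\theta\sum_{i<l}\langle\tilde v_i,\tilde v_l\rangle\le4k\theta\sum_{i<l}\sum_{N\ge0}(N+1)\theta^N\langle\tilde\gamma_i,K_j^{*(N+2)}*\tilde\gamma_l\rangle\\
&\le8k\theta\sum_{i<l}\langle\tilde\gamma_i,H_j*\tilde\gamma_l\rangle.
\end{align*}
Similarly, since $(N+1)\theta^N\le4\theta\,2^{-N}$ for $N\ge1$,
$$\langle f_i,K_j*f_l\rangle\le\sum_{N\ge0}(N+1)\theta^N\langle\gamma_i,K_j^{*(N+1)}*\gamma_l\rangle\le\langle\gamma_i,(K_j+4\theta H_j)*\gamma_l\rangle.$$
We insert these bounds in \eqref{key2}. Since $t^j\to\one$ and $f_i\ge\gamma_i$, for large $j$ we obtain
$$\sum_{i<l}\big\langle\tilde\gamma_i,\big((1-\theta)K_j-8k\theta H_j\big)*\tilde\gamma_l\big\rangle\le(1+\theta)\sum_{i<l}\big\langle\gamma_i,(K_j+4\theta H_j)*\gamma_l\big\rangle.$$
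As $K_j\le H_j$, this implies \eqref{compare}.
\smallskip

\emph{Step 4: removing the constraint.} Under the assumption in (c), set $\omega^t:=(T_t\rho)\circ g_j^{-1}$. By \eqref{small}, $\omega^t<\eta_j$ outside $\Lambda$. Lemma~\ref{miranda} applies again and gives \eqref{key}. This time $\Phi_j(\omega^t)=\Phi_j(T_t\rho)$, so equality holds throughout. By Lemma~\ref{fiber}, $t^j=\one$. Thus $\omega:=\rho\circ g_j^{-1}$ is a minimizer as in Lemma~\ref{EL}. Since $\omega<\eta_j$ outside $\Lambda$, formula \eqref{ELeq} gives $\omega=(K_j*\omega)^p$ in $\R^n$. Hence $\rho=u^p$, which proves (c). \qed

\section{Qualitative properties of positive solutions}\label{sec3}

The heat kernel and the Bessel kernel of $\LL$ are
$$\HH_t(x):=\frac1{(2\pi)^n}\int_{\R^n}e^{-t\psi(\xi)+ix\cdot\xi}\,d\xi\qquad\text{and}\qquad\KK_\lambda:=\int_0^{+\infty}e^{-\lambda t}\,\HH_t\,dt.$$
Thus $\widehat\KK_\lambda=1/(\lambda+\psi)$. By the Sobolev embedding, the positive solutions of \eqref{main} are exactly the positive $u\in L^q$ with $u=\KK_\lambda*u^p$. By \eqref{sub} we can fix $d>q/2$ such that
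\begin{equation}\label{d}
\frac n{2\sigma}\Big(1-\frac1d\Big)<1.
\end{equation}
The next two results are proved in the appendices.

\begin{Theorem}[Bounds and compactness]\label{heat}
Assume \eqref{order}.
\begin{itemize}
\item[(a)] $\lambda\KK_\lambda$ is a positive, even probability density in $L^d$.
\item[(b)] If $\lambda_j\to+\infty$ and $\eps_j:=\lambda_j^{-1/(2\sigma)}$, then
\begin{equation}\label{scaled}
K_j(x):=\lambda_j\eps_j^n\,\KK_{\lambda_j}(\eps_jx)
\end{equation}
satisfies \eqref{Kj} along a subsequence.
\item[(c)] Under condition {\rm(iii)} of Theorem~\ref{thA}, $\KK_\lambda$ is radial and nonincreasing, and $\KK_\lambda(x)<\lim_{y\to0}\KK_\lambda(y)$ for all $x\ne0$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Asymptotics of the Bessel kernel]\label{bessel}
Let $b$ be the density of the absolutely continuous part of $\nu$.
\begin{itemize}
\item[(a)] $\lambda^2\KK_\lambda\to\nu$ vaguely in $\R^n\setminus\{0\}$ as $\lambda\to+\infty$.
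\item[(b)] Let $\lambda_j\to+\infty$ and $\eps_j\to0^+$. Along a subsequence, for almost every $w$,
$$\lambda_j^2\,\KK_{\lambda_j}(w+\eps_j\,\cdot)\to b(w)\quad\text{in }L^1_{\rm loc}(\R^n).$$
\item[(c)] Under \eqref{tail}, for all $\lambda,R>0$,
$$\lim_{|w|\to+\infty}|w|^{n+2s}\int_{B_R}\big|\lambda^2\KK_\lambda(w+x)-b(w)\big|\,dx=0.$$
\end{itemize}
\end{Theorem}

\subsection{Radial symmetry for monotone kernels}

We move planes in integral form, as in~\cite{CLO,FQT,DSVZ}.

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
After multiplying a positive solution by a constant, we have $u=K*u^p$ with $K:=\lambda\KK_\lambda$. By Lemma~\ref{bounded}, $u\in C_0$. Let $\Sigma_\mu:=\{x_1>\mu\}$, let $x^\mu$ be the reflection of $x$ across $\partial\Sigma_\mu$, and set $w_\mu(x):=u(x^\mu)-u(x)$. For $x\in\Sigma_\mu$,
\begin{equation}\label{mp}
w_\mu(x)=\int_{\Sigma_\mu}\big(K(x-y)-K(x-y^\mu)\big)\big(u^p(y^\mu)-u^p(y)\big)\,dy.
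\end{equation}
By Theorem~\ref{heat}(c), the first factor is nonnegative, and it is positive for $y$ near $x$.

Let $D$ be the compact set $\{pu^{p-1}\ge1/2\}$, let $E_\mu:=\Sigma_\mu\cap\{w_\mu<0\}$, and let $N_\mu:=\sup_{\Sigma_\mu}w_\mu^-$. From \eqref{mp},
$$N_\mu\le\Big(\frac12+p\|u\|_\infty^{p-1}\|K\|_d\,|E_\mu\cap D|^{1-1/d}\Big)N_\mu.$$
So $w_\mu\ge0$ in $\Sigma_\mu$ whenever $|E_\mu\cap D|$ is small, and in particular for large $\mu$. Let $\mu_0$ be the infimum of the numbers beyond which this inequality always holds. It is finite, since $u$ is positive and vanishes at infinity.

By \eqref{mp}, the zero set of $w_{\mu_0}$ in $\Sigma_{\mu_0}$ is open as well as closed. If it were empty, then $|E_\mu\cap D|\to0$ as $\mu\to\mu_0$, contradicting the definition of $\mu_0$. Hence $w_{\mu_0}\equiv0$.

In the same way, $u$ has a hyperplane of symmetry orthogonal to every direction. All these hyperplanes contain the barycenter of $\{u\ge\frac12\max u\}$, so $u$ is radial about this point.
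\end{proof}

\subsection{Symmetry breaking}

Let $\lambda_j\to+\infty$ and let $K_j$ be as in \eqref{scaled}, passing to a subsequence so that \eqref{Kj} holds. Taking Fourier transforms, we see that
\begin{equation}\label{Hj}
H_j(x)=\lambda_j\eps_j^n\,\KK_{\lambda_j/2}(\eps_jx).
\end{equation}
Moreover, $u_j=K_j*u_j^p$ if and only if $\lambda_j^{1/(p-1)}u_j(\cdot/\eps_j)$ solves \eqref{main} with $\lambda=\lambda_j$.

\begin{Lemma}\label{aniso}
If $\psi$ is not radial, then $u=K_j*u^p$ has a nonradial positive solution in $L^q$ for infinitely many $j$.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{glue} with $k=1$, $\Lambda_{1,j}=B_j$ and $R_j=j$. Part (c), with $g_j$ a translation, gives solutions $u_j$. By part (a), the functions $\rho_j(\cdot+y_{1,j})$ are tight, and their integrals are bounded above and away from zero. So, for each fixed $\xi$, we have $\widehat{\rho_j}(\eps_j\xi)\ne0$ for large $j$, and
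$$\frac{\widehat{u_j}(\eps_j\xi)}{\widehat{\rho_j}(\eps_j\xi)}=\frac{\lambda_j}{\lambda_j+\psi(\xi)}.$$
If $u_j$ is radial about some point, then so is $\rho_j=u_j^p$, and the left-hand side depends only on $|\xi|$. Choosing $|\xi|=|\xi'|$ with $\psi(\xi)\ne\psi(\xi')$, we see that this is impossible for large $j$.
\end{proof}

If $\psi$ is radial, then $A=aI$ and $\nu$ is rotation invariant, by the uniqueness of the L\'evy--Khintchine representation. In this case we write $b(|z|)$ for $b(z)$.

\begin{Theorem}[Two-peak solutions]\label{two}
Suppose that $\psi$ is radial and that {\rm(iii)} fails. Then there are $0<r_1<r_2$ such that, along a subsequence, $u=K_j*u^p$ has positive solutions $u_j\in L^q$ with
$$\|u_j-Q_1(\cdot-y_{1,j})-Q_2(\cdot-y_{2,j})\|_\infty\to0\qquad\text{and}\qquad r_1\le\eps_j|y_{1,j}-y_{2,j}|\le r_2,$$
where $Q_i\in C_0$ and $\|Q_i\|_\infty\ge1$. For large $j$, these solutions are not radial about any point.
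\end{Theorem}

\begin{proof}
Let $\kappa_j:=\eps_j^n/\lambda_j$. We apply Theorem~\ref{bessel}(b) to $\lambda_j$ and to $\lambda_j/2$, and use \eqref{Hj} and rotation invariance. Along a subsequence, there is a set $\mathcal R\subset(0,+\infty)$ of full measure such that, whenever $|w|\in\mathcal R$ and $R>0$,
\begin{equation}\label{flat}
\int_{B_R(w/\eps_j)}\Big(\Big|\frac{K_j}{\kappa_j}-b(|w|)\Big|+\Big|\frac{H_j}{\kappa_j}-4b(|w|)\Big|\Big)\to0.
\end{equation}
The integral depends on $w$ only through $|w|$. We may assume that $\mathcal R$ consists of Lebesgue points of $b$.

We claim that there are $r_1<r_2$ in $\mathcal R$ and a smooth probability density $\varphi$, compactly supported in $\{r_1<|z|<r_2\}$, such that
\begin{equation}\label{well}
\int\varphi\,d\nu>\max\{b(r_1),b(r_2)\}.
\end{equation}
Indeed, suppose that $d\nu\le b(r_1)\,dz$ on $\{|z|>r_1\}$ for every $r_1\in\mathcal R$. Then $\nu$ is absolutely continuous and $b$ is nonincreasing on $\mathcal R$, which is (iii). Hence $\int\varphi\,d\nu>b(r_1)$ for some $r_1\in\mathcal R$ and some $\varphi$ compactly supported in $\{|z|>r_1\}$. Since $b$ is integrable at infinity, we can then choose $r_2$ as required.

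Choose $R_j\to+\infty$ so slowly that $\eps_jR_j\to0$ and that \eqref{flat} holds with $R=2R_j$ when $|w|\in\{r_1,r_2\}$. We apply Theorem~\ref{glue} with
$$k=2,\qquad\Lambda_{1,j}:=B_{R_j}\qquad\text{and}\qquad\Lambda_{2,j}:=\{r_1<\eps_j|x|<r_2\}.$$
We claim that $(0,y_{2,j}-y_{1,j})$ is interior for infinitely many $j$.

If not, then for large $j$ the number $|y_{1,j}-y_{2,j}|$ is within $R_j$ of $r_1/\eps_j$ or of $r_2/\eps_j$. Fix $\theta$. The functions $c_{i,j}$ are bounded and supported in a fixed ball, so \eqref{flat} gives
$$\frac{\II^+_{12}(y_{1,j}-y_{2,j})}{\kappa_jM_{1,j}M_{2,j}}\le(1+72\theta)\max\{b(r_1),b(r_2)\}+o(1).$$
On the other hand, by Theorem~\ref{bessel}(a),
$$\int\varphi(w)\,\frac{\II^-_{12}(-w/\eps_j)}{\kappa_jM_{1,j}M_{2,j}}\,dw=(1-72\theta)\int\varphi\,d\nu+o(1).$$
Choose $w_j$ in the support of $\varphi$ at which the last quotient is at least its average. The configuration $(0,w_j/\eps_j)$ is interior for large $j$. So \eqref{compare} yields
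$$(1-72\theta)\int\varphi\,d\nu\le(1+72\theta)\max\{b(r_1),b(r_2)\}.$$
For small $\theta$ this contradicts \eqref{well}, and the claim is proved. Parts (a) and (c) of Theorem~\ref{glue} now give the solutions.

Finally, the set $\{u_j^{p-1}>1/2\}$ is at bounded Hausdorff distance from $\{y_{1,j},y_{2,j}\}$. If $u_j$ were radial, this set would contain a sphere of diverging radius, which is impossible since $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
We have shown that (iii) implies (i), and (i) clearly implies (ii). If (iii) fails, then by Lemma~\ref{aniso} and Theorem~\ref{two} every sequence $\lambda_j\to+\infty$ contains values at which \eqref{main} has a nonradial positive solution. So (ii) fails.
\end{proof}

\subsection{Solutions with prescribed peaks}

\begin{proof}[Proof of Theorem~\ref{thB}]
We use the constant sequence $K_j=K:=\lambda\KK_\lambda$, for which $H_j=\lambda\KK_{\lambda/2}$. Solutions of $u=K*u^p$ become solutions of \eqref{main} after multiplication by $\lambda^{1/(p-1)}$.

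Write $\zeta_{il}:=\zeta_i-\zeta_l$ and $\delta:=\min_{i<l}|\zeta_{il}|^{1/2}$. By Dirichlet's theorem on simultaneous approximation, there are $\tau_j\to+\infty$ such that $\tau_j|\zeta_{il}|^{1/2}\to0$ modulo $2\pi$ for all $i<l$. We apply Theorem~\ref{glue} with
$$L_j:=\tau_j^2,\qquad z_{i,j}:=L_j\zeta_i,\qquad\Lambda_{i,j}:=B_{\delta\tau_j}(z_{i,j})\qquad\text{and}\qquad R_j:=\delta\tau_j/2.$$
Along a subsequence, $y_{i,j}=\tau_j^2\zeta_i+\tau_jv_i+o(\tau_j)$ for some vectors with $|v_i|\le\delta$. Therefore
$$\sqrt{|y_{i,j}-y_{l,j}|}=\tau_j|\zeta_{il}|^{1/2}+\phi_{il}+o(1),\qquad\text{where}\quad\phi_{il}:=\frac{\zeta_{il}\cdot(v_i-v_l)}{2|\zeta_{il}|^{3/2}}\in[-1,1].$$
By Theorem~\ref{bessel}(c), inequality \eqref{compare} reads
$$(1-36k\theta)\sum_{i<l}M_{i,j}M_{l,j}\frac{1+\alpha}{|\zeta_{il}|^{n+2s}}\le(1+36k\theta)\sum_{i<l}M_{i,j}M_{l,j}\frac{1+\alpha\cos\phi_{il}}{|\zeta_{il}|^{n+2s}}+o(1).$$
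The masses lie in $[M^{-1},M]$, so $\sum_{i<l}(1-\cos\phi_{il})\le C\theta$ with $C$ independent of $\theta$. Letting $\theta\to0$, we conclude that
\begin{equation}\label{rigid}
(\zeta_i-\zeta_l)\cdot(v_i-v_l)=0\qquad\text{for all }i,l.
\end{equation}

It follows that $v_i=W\zeta_i+v$ for a skew-symmetric matrix $W$ and a vector $v$. To check this, normalize $\zeta_1=v_1=0$, so that \eqref{rigid} says that $v_i\cdot\zeta_l+v_l\cdot\zeta_i=0$ for all $i,l$. Then there is a skew-symmetric $W$ with $W\zeta_i=v_i$ on a maximal linearly independent subfamily. If some nonzero $\zeta_l$ remains, then by assumption this subfamily is a basis. As $v_l-W\zeta_l$ is orthogonal to it, we get $v_l=W\zeta_l$.

The isometries $g_jx:=e^{-W/\tau_j}(x-\tau_jv)$ thus satisfy $g_jy_{i,j}=z_{i,j}+o(\tau_j)$. So $(g_jy_{i,j})_i$ is interior for large $j$, and parts (a) and (c) of Theorem~\ref{glue} give the desired solutions.

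Suppose finally that only the identity preserves $\{\zeta_1,\dots,\zeta_k\}$, and let $\Gamma_j$ be the group of isometries preserving $u_j$. The set $\{u_j^{p-1}>1/2\}$ is at bounded Hausdorff distance from $\{y_{1,j},\dots,y_{k,j}\}$. Hence, for any choice of $G_j\in\Gamma_j$, the isometries $L_j^{-1}G_j(L_j\,\cdot)$ form a precompact sequence whose limit points preserve $\{\zeta_1,\dots,\zeta_k\}$. So they converge to the identity. The linear parts of the elements of $\Gamma_j$ therefore form a subgroup of $O(n)$ which, for large $j$, lies in a small neighborhood of the identity. Such a subgroup is trivial. Thus $\Gamma_j$ consists of translations, and it is trivial because $u_j$ vanishes at infinity.
\end{proof}

\appendix

\section{Properties of the heat kernel}\label{appA}

\begin{proof}[Proof of Theorem~\ref{heat}]
By \eqref{order}, for all $\xi$,
\begin{equation}\label{global}
C^{-1}|\xi|^{2\sigma}-C\le\psi(\xi)\le C|\xi|^{2\sigma}+C.
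\end{equation}
Hence the $\HH_t$ form a convolution semigroup of continuous, even probability densities, and
\begin{equation}\label{Ld}
\|\HH_t\|_d\le\|\HH_t\|_\infty^{1-1/d}\le C\big(1+t^{-n/(2\sigma)}\big)^{1-1/d}.
\end{equation}
By \eqref{d}, $\KK_\lambda\in L^d$. Since $\HH_1$ is positive near the origin, the semigroup property shows that $\HH_t(x)>0$ for each $x$ and all large $t$. This proves (a).

For (b), let $\psi_j:=\lambda_j^{-1}\psi(\cdot/\eps_j)$, with heat kernel $\HH_t^j$, so that $K_j=\int_0^{+\infty}e^{-t}\HH^j_t\,dt$. By \eqref{global},
$$C^{-1}|\xi|^{2\sigma}-C/\lambda_j\le\psi_j(\xi)\le C|\xi|^{2\sigma}+C/\lambda_j.$$
The square root of a L\'evy symbol is subadditive, so
$$\Big|\sqrt{\psi_j(\xi)}-\sqrt{\psi_j(\xi')}\Big|^2\le C|\xi-\xi'|^{2\sigma}+C/\lambda_j.$$
Thus a subsequence of $\psi_j$ converges pointwise to a continuous function. By dominated convergence, $\HH^j_t$ converges uniformly for each $t>0$. The limit is a probability density by L\'evy's continuity theorem. By Scheff\'e's lemma the convergence holds in $L^1$, and hence in $L^d$. Since \eqref{Ld} holds for $\HH_t^j$ uniformly in $j$, we can integrate in $t$ and obtain (b).

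For (c) we use a theorem of Watanabe~\cite{W}: under (iii), each $\HH_t$ is radial and nonincreasing. Since $e^{-t\psi}>0$, we also have $\HH_t(x)<\HH_t(0)$ for $x\ne0$. The claim follows by integrating in $t$ and using monotone convergence.
\end{proof}

\section{Properties of the Bessel kernel}\label{appB}

Let $\nu''\le\nu$ be an even nonnegative measure of finite mass $\beta$. We denote by $\psi'$ the symbol associated with $A$ and $\nu-\nu''$, and by $\HH'_t$ the corresponding semigroup of probability measures. Then
\begin{equation}\label{jumps}
\HH_t=e^{-\beta t}\sum_{N\ge0}\frac{t^N}{N!}\,\HH'_t*(\nu'')^{*N}.
\end{equation}

\subsection{High frequencies}

\begin{proof}[Proof of Theorem~\ref{bessel}{\rm(a)} and {\rm(b)}]
Let $\varphi\in C_c^\infty(\R^n\setminus\{0\})$. Then $\langle\KK_\lambda,\LL\varphi+\lambda\varphi\rangle=\varphi(0)=0$. The function $\LL\varphi$ is bounded and continuous, and $\lambda\KK_\lambda\to\delta_0$ weakly. Therefore
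$$\lambda^2\langle\KK_\lambda,\varphi\rangle=-\langle\lambda\KK_\lambda,\LL\varphi\rangle\to-\LL\varphi(0)=\int\varphi\,d\nu.$$
As all the measures are nonnegative, this proves (a).

Now take $\nu'':=b\chi_{\{|z|>\delta\}}$, with $\delta>0$. The term $N=1$ in \eqref{jumps} gives
$$\lambda^2\KK_\lambda\ge\pi_\lambda*\nu'',\qquad\text{where}\quad\pi_\lambda:=\lambda^2\int_0^{+\infty}te^{-(\lambda+\beta)t}\,\HH'_t\,dt.$$
Since $\pi_\lambda\to\delta_0$ weakly, $\pi_\lambda*\nu''\to\nu''$ in $L^1$. So $(b-\lambda^2\KK_\lambda)^+\to0$ in $L^1_{\rm loc}(\R^n\setminus\{0\})$. By (a), the functions
$$D_j:=|\lambda_j^2\KK_{\lambda_j}-b|=\lambda_j^2\KK_{\lambda_j}-b+2(b-\lambda_j^2\KK_{\lambda_j})^+$$
converge vaguely to the singular part $\nu_{\rm sing}$ of $\nu$. The same is true of their averages $\overline D_j(w)$ over the balls $B_{R\eps_j}(w)$, for each fixed $R$.

In particular, $\int_E\overline D_j\to0$ for every compact set $E\subset\R^n\setminus\{0\}$ with $\nu_{\rm sing}(E)=0$. Countably many such sets cover $\R^n$ up to a Lebesgue null set. So, along a diagonal subsequence, $\overline D_j(w)\to0$ for almost every $w$ and every integer $R\ge1$. If $w$ is also a Lebesgue point of $b$, this gives (b).
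\end{proof}

\subsection{Large distances}

The following argument is the classical ``one big jump'' principle, compare~\cite{EGV}.

\begin{proof}[Proof of Theorem~\ref{bessel}{\rm(c)}]
Let $\nu''$ be the restriction of $\nu$ to the complement of a ball so large that $\nu''$ has a bounded density. Let $G$ be the measure with Fourier transform $1/(\lambda+\beta+\psi')$. Its mass is $1/(\lambda+\beta)$, and all its moments are finite because $\psi'$ is smooth. By \eqref{jumps},
$$\KK_\lambda=G+G*\sum_{N\ge1}f^{*N},\qquad\text{where}\quad f:=G*\nu''\quad\text{and}\quad\vartheta:=\|f\|_1=\frac\beta{\lambda+\beta}<1.$$

For a bounded function $g\ge0$, write $[g]:=\lim_{|x|\to+\infty}g(x)/b(x)$ when this limit exists and is finite. By \eqref{tail}, as $|x|\to+\infty$ the ratio $b(x-y)/b(x)$ tends to $1$ locally uniformly in $y$, and it stays bounded for $|y|\le|x|/2$. We split a convolution into the regions $|y|\le|x|/2$, $|x-y|\le|x|/2$ and the remaining one. Dominated convergence then gives
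$$[g_1*g_2]=[g_1]\,\|g_2\|_1+[g_2]\,\|g_1\|_1\qquad\text{and}\qquad[G*g]=\frac{[g]}{\lambda+\beta}.$$
Hence $[f^{*N}]=N\vartheta^{N-1}/(\lambda+\beta)$.

Among $N$ vectors with sum $x$, one has length at least $|x|/N$. Therefore
$$f^{*N}(x)\le N\vartheta^{N-1}\sup_{|y|\ge|x|/N}f(y)\le\frac{CN^{n+2s+1}\vartheta^{N-1}}{(1+|x|)^{n+2s}}.$$
So we can sum over $N$ and obtain
$$[\KK_\lambda-G]=\frac1{(\lambda+\beta)^2}\sum_{N\ge1}N\vartheta^{N-1}=\frac1{\lambda^2}.$$
Since $G(B_R(w))=o(|w|^{-n-2s})$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} J. Byeon and L. Jeanjean, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, \emph{Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013), 372--413.

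\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CE} F. H. Clarke and I. Ekeland, \emph{Hamiltonian trajectories having prescribed minimal period}, Comm. Pure Appl. Math. 33 (1980), 103--116.

\bibitem{CR} V. Coti Zelati and P. H. Rabinowitz, \emph{Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math. 45 (1992), 1217--1269.

\bibitem{DPW} J. D\'avila, M. del Pino and J. Wei, \emph{Concentrating standing waves for the fractional nonlinear Schr\"odinger equation}, J. Differential Equations 256 (2014), 858--892.

\bibitem{dPF} M. del Pino and P. Felmer, \emph{Multi-peak bound states for nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 127--149.

\bibitem{DPSV} S. Dipierro, K. Perera, C. Sportelli and E. Valdinoci, \emph{An existence theory for superposition operators of mixed order subject to jumping nonlinearities}, arXiv:2309.13895.

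\bibitem{DSVZ} S. Dipierro, X. Su, E. Valdinoci and J. Zhang, \emph{Qualitative properties of positive solutions of a mixed order nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. 45 (2025), 1948--2000.

\bibitem{EGV} P. Embrechts, C. M. Goldie and N. Veraverbeke, \emph{Subexponentiality and infinite divisibility}, Z. Wahrsch. Verw. Gebiete 49 (1979), 335--347.

\bibitem{FQT} P. Felmer, A. Quaas and J. Tan, \emph{Positive solutions of the nonlinear Schr\"odinger equation with the fractional Laplacian}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 1237--1262.

\bibitem{FW} P. Felmer and Y. Wang, \emph{Radial symmetry of positive solutions involving the fractional Laplacian}, arXiv:1311.6952.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016), 1671--1726.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

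\bibitem{G} T. Gou, \emph{Non-degeneracy and uniqueness of ground states to nonlinear elliptic equations with mixed local and nonlocal operators}, arXiv:2509.25677.

\bibitem{J} S. Jarohs, \emph{Symmetry of solutions to nonlocal nonlinear boundary value problems in radial sets}, arXiv:1512.02868.

\bibitem{JW} S. Jarohs and T. Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. 195 (2016), 273--291.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{SZZ} X. Su, C. Zhang and J. Zhang, \emph{Uniqueness and nondegeneracy of ground states of $-\Delta u+(-\Delta)^su+u=u^{p+1}$ in $\R^n$ when $s$ is close to $0$ and $1$}, arXiv:2410.19616.

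\bibitem{SZZ2} X. Su, C. Zhang and J. Zhang, \emph{Uniqueness of positive solutions of mixed Laplacian and fractional Laplacian in $\R$}, arXiv:2611.12035.

\bibitem{T} B. Turkington, \emph{On steady vortex flow in two dimensions, I}, Comm. Partial Differential Equations 8 (1983), 999--1030.

\bibitem{W} T. Watanabe, \emph{The isoperimetric inequality for isotropic unimodal L\'evy processes}, Z. Wahrsch. Verw. Gebiete 63 (1983), 487--499.

\end{thebibliography}

\end{document}
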